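# Collider constraints on light massive gravitons from missing-momentum and multiphoton data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We set new limits on the photon coupling $g_{G\gamma}$ of a massive spin-2 particle G lighter than 20 GeV, with and without universal couplings. They follow analytically from tree-level relations between graviton production and processes that experiments have already bounded. For universal couplings, $G\to\nu\bar\nu$ decays give the same monojet signal as an axion-like particle (ALP). ATLAS data then imply $g_{G\gamma}<0.03$–$0.08\ \mathrm{TeV}^{-1}$, compared with published collider limits of about $1\ \mathrm{TeV}^{-1}$ for $m_G\approx0.1$–5 GeV. For photon-only couplings, $pp\to G\gamma$ has the same distributions as $Z\gamma$ production through the anomalous coupling $h_3^\gamma$. Combining the ATLAS bound on $h_3^\gamma$ with OPAL multiphoton data gives $g_{G\gamma}<9\times10^{-8}\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}$ up to $m_G=2.9$ GeV, and $g_{G\gamma}<8\times10^{-5}\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}$ up to 20 GeV. All limits assume that the single-graviton vertex remains pointlike at the energies probed.

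## 1. Introduction

The Large Hadron Collider (LHC) has recorded large samples of events in which a hard jet or photon recoils against missing momentum. They are powerful probes of light particles with nonrenormalizable couplings, whose partonic cross sections do not fall with energy while those of the Standard Model (SM) backgrounds do.

Massive spin-2 particles, which occur in extradimensional and bimetric theories of gravity, are of this kind. D'Enterria, Ait Tamlihat, Schoeffel, Shao and Tayalati [1] constrained their photon coupling by reinterpreting diphoton searches for ALPs. They obtained $g_{G\gamma}\lesssim1\ \mathrm{TeV}^{-1}$ from $e^+e^-$ data between 100 MeV and 10 GeV, and $1$–$0.1\ \mathrm{TeV}^{-1}$ from ultraperipheral PbPb collisions between 5 and 100 GeV. Gué and d'Enterria [2] have extended this approach to a wide set of ALP searches, and the ALP bounds themselves have recently improved [3,4]. Inclusive LHC spectra were analysed in Refs. [5,6], and the latter reaches a few times $10^{-3}\ \mathrm{TeV}^{-1}$ for a single graviton above about 150 GeV. Fixed-target and B-factory constraints on lighter gravitons were studied in Refs. [7–9].

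In this paper we strengthen the collider limits at low mass by using graviton production at large transverse momentum. Several ingredients are known:

- Kraml et al. [10] used missing momentum from $G\to\nu\bar\nu$ for heavy gravitons.
- The $1/m_G^4$ growth of cross sections with nonuniversal couplings appears in Refs. [1,7,8,11]. The analogous growth was used to constrain light vectors in Ref. [12].
- Photon plus missing momentum was proposed as a graviton signal in Ref. [13], and high-energy ALP–photon production was exploited in Ref. [4].
- The OPAL data used below were recast for ALPs in Ref. [14].

Our contribution is the mapping of light-graviton production onto the published gluonic-ALP and $h_3^\gamma$ bounds, and the resulting limits.

We use the effective theory of Ref. [1], a Fierz–Pauli field with the interaction

$$\mathscr L=g\,G^{\mu\nu}T_{\mu\nu},\qquad T^\gamma_{\mu\nu}=-F_{\mu\rho}F_\nu{}^{\rho}+\tfrac14\eta_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma},\qquad g\equiv g_{G\gamma}.\tag{1}$$

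In the *universal* scenario $T_{\mu\nu}$ is the full SM energy-momentum tensor. In the *photophilic* scenario it is $T^\gamma_{\mu\nu}$ alone. It is convenient to define

$$\Lambda_3\equiv(m_G^2/g)^{1/3}.\tag{2}$$

Section 2 relates the graviton cross sections to those of the reference processes, and Section 3 applies the relations to data. Section 4 gives the limits, compares them with earlier ones and discusses their validity. Section 5 concludes. The algebra is collected in the appendices.

## 2. Theoretical setup

Throughout, $s,t,u$ are partonic invariants, $\theta$ is the centre-of-mass scattering angle, $c=\cos\theta$ and $y=m_G^2/s$.

### 2.1 Graviton plus jet, universal couplings

The cross sections computed by Giudice, Rattazzi and Wells [15] can be rearranged (Appendix A) as

$$\frac{d\sigma}{dt}(q\bar q\to gG)=\frac{\alpha_sg^2}{9s^2}\,\frac{t^2+u^2+2sm_G^2}{s}\left(1+\frac{sm_G^2}{4tu}\right),\tag{3}$$

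$$\frac{d\sigma}{dt}(qg\to qG)=\frac{\alpha_sg^2}{24s^2}\,\frac{s^2+u^2+2tm_G^2}{-t}\left(1+\frac{tm_G^2}{4su}\right),\tag{4}$$

$$\frac{d\sigma}{dt}(gg\to gG)=\frac{3\alpha_sg^2}{32s^2}\,\frac{s^4+t^4+u^4+m_G^8-12m_G^2\,stu}{stu}.\tag{5}$$

In Eq. (4), $t$ is the momentum transfer along the quark line.

Consider now a massless ALP with $\mathscr L=-\tfrac14g_{ag}\,a\,\mathcal G^b_{\mu\nu}\tilde{\mathcal G}^{b\mu\nu}$, where $\mathcal G$ is the gluon field strength. Its cross sections are those of a Higgs boson in the heavy-top limit [16]. For the same three channels,

$$\frac{d\sigma_a}{dt}=\frac{\alpha_sg_{ag}^2}{s^2}\left\{\frac{t^2+u^2}{36\,s},\quad\frac{s^2+u^2}{96\,(-t)},\quad\frac{3(s^4+t^4+u^4)}{128\,stu}\right\}.\tag{6}$$

Hence, in every channel and at every $s$ and $\theta$,

$$\frac{d\sigma_G}{dc}=\frac{4g^2}{g_{ag}^2}\,\rho\,\frac{d\sigma_a}{dc},\qquad\rho=1+O(m_G^2/p_T^2),\qquad\rho\ge1-6y.\tag{7}$$

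The inequality is proved in Appendix A. The same factor of 4 is known for Primakoff production [7].

The graviton partial widths [17] are conveniently expressed in units of $\Gamma_{\gamma\gamma}=g^2m_G^3/80\pi$. They are $1/4$ for each neutrino, $8$ for gluons, at most $1/2$ for each charged lepton and at most $3/2$ for each quark flavour. With at most five open flavours, the total is at most $1+\frac34+\frac32+8+\frac{15}2=\frac{75}4$. Therefore

$$\mathcal B_{\nu\nu}=\tfrac34\,\mathcal B_{\gamma\gamma},\qquad\mathcal B_{\nu\nu}\ge4\%.\tag{8}$$

The first relation is independent of the hadronic width. The second uses the partonic value of that width. For $2m_e\ll m_G<2m_\mu$, one has $\mathcal B_{\nu\nu}=1/3$.

### 2.2 Graviton plus photon, photophilic couplings

For a fermion of charge $Q$ with $N_c$ colours, the helicity amplitudes of Appendix B give

$$\frac{d\sigma}{dc}(f\bar f\to\gamma^*\to G\gamma)=\frac{\alpha Q^2}{96N_c}\,\frac{s^2}{\Lambda_3^6}\,(1-y)^3\left[(1+6y^2)(1+c^2)+6y\sin^2\theta\right].\tag{9}$$

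Its integral reproduces the photophilic cross section of Ref. [1]. That work did not use it to set limits, because it diverges as $m_G\to0$ at fixed $g$. At fixed $\Lambda_3$, however, it is finite, and it is perturbative for $\sqrt s$ below a few times $\Lambda_3$ (Section 4). Data can therefore bound $\Lambda_3$.

The coupling $h\equiv h_3^\gamma$ is defined [18] by the $\gamma^*_\mu\to Z_\alpha\gamma_\beta(k)$ vertex $ie\,h\,(s/m_Z^2)\,\epsilon^{\mu\alpha\beta\rho}k_\rho$. With $r=m_Z^2/s$, the term quadratic in $h$ is (Appendix B)

$$\frac{d\sigma_h}{dc}(f\bar f\to Z\gamma)=\frac{\alpha Q^2}{64N_c}\,\frac{e^2h^2s^2}{m_Z^6}\,(1-r)^3\left[1+c^2+2r\sin^2\theta\right].\tag{10}$$

At high energy, Eqs. (9) and (10) have the same flavour, energy and angular dependence. The mass corrections favour the graviton: one has $(1-r)^3(1+2r)\le1-r$, and $1-r\le(1-y)^3$ when $m_G^2\le m_Z^2/3$. For such masses,

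$$\frac{d\sigma_G/dc}{\mathcal B_{Z\to\nu\nu}\;d\sigma_h/dc}\ \ge\ \frac{2m_Z^6}{3e^2h^2\,\mathcal B_{Z\to\nu\nu}\,\Lambda_3^6}.\tag{11}$$

A photophilic graviton of momentum $p$ has the decay length

$$\ell=\frac{p}{m_G\Gamma_{\gamma\gamma}}=\frac{80\pi\,p\,\Lambda_3^6}{m_G^8}=5.0\times10^4\ \mathrm m\ \left(\frac p{\mathrm{GeV}}\right)\left(\frac{\Lambda_3}{\mathrm{TeV}}\right)^6\left(\frac{\mathrm{GeV}}{m_G}\right)^8.\tag{12}$$

## 3. Analysis of the published data

Table 1 lists the inputs. Relations (7) and (11) hold at fixed incoming partons and fixed $\theta$, so the parton densities cancel. The visible particle is also the same in both processes, and so is the detector response. No simulation is used in this work.

**Table 1.** Experimental inputs. Limits are at 95% confidence level (CL).

| Data | Luminosity | Published result |
|---|---|---|
| ATLAS jet + $p_T^{\rm miss}$, 13 TeV [19] | 139 fb$^{-1}$ | $c_{\tilde G}/f_a<8\times10^{-6}$ GeV$^{-1}$ for $m_a=1$ MeV |
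| ATLAS $Z(\nu\bar\nu)\gamma$, 13 TeV, $E_T^\gamma>600$ GeV [20] | 36.1 fb$^{-1}$ | $\lvert h_3^\gamma\rvert<3.7\times10^{-4}$, without form factor |
| OPAL $\gamma\gamma(\gamma)$, 181–209 GeV [21] | 672.3 pb$^{-1}$ | 5235 events observed, $5261\pm12$ expected |

### 3.1 Monojets

The ATLAS limit refers to the operator $-(c_{\tilde G}/f_a)\,a\,\mathcal G\tilde{\mathcal G}$ of Ref. [22], with the ALP escaping detection. In our normalization it reads $g_{ag}=4c_{\tilde G}/f_a<0.032\ \mathrm{TeV}^{-1}$.

A graviton decaying to neutrinos is invisible wherever it decays, and its polarization does not affect the missing momentum. We count only these decays. The leptonic decays have too low a mass to imitate the W and Z control samples.

The search requires $p_T^{\rm miss}>200$ GeV, so $y\le m_G^2/4p_T^2\le0.0025$ for $m_G\le20$ GeV. By Eq. (7), $\rho\ge0.985$. The recoiling parton has the same direction as in the ALP event, and its $p_T$ is lower by at most 0.25%. Both corrections are smaller than the rounding of the ATLAS limit. The graviton signal in every bin is thus that of an ALP with $g_{ag}^2=4g^2\mathcal B_{\nu\nu}$, and

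$$g\sqrt{\mathcal B_{\nu\nu}}<0.016\ \mathrm{TeV}^{-1}.\tag{13}$$

### 3.2 Monophotons

The event count above SM expectations in Ref. [20] has the form $N_1h+N_2h^2$. At the endpoints $h_\pm$ of the allowed interval it equals the excluded yield $N_{95}$. The product of the roots gives $N_{95}=N_2|h_+h_-|$, so interference with the SM drops out. A graviton signal is therefore excluded if it exceeds the purely quadratic signal at $h=3.7\times10^{-4}$.

Take any $Z\gamma$ event that passes the selection. The $G\gamma$ event with the same partons and the same $\theta$ has a photon in the same direction with larger $E_T$. It also passes, provided the graviton leaves the detector. Both signals proceed through $q\bar q\to\gamma^*$, so QCD radiation affects them equally.

Define

$$w\equiv(\mathrm{TeV}/\Lambda_3)^6,\qquad\text{so that}\qquad g=10^{-6}\sqrt w\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}.\tag{14}$$

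With $e^2=4\pi/128$ and $\mathcal B_{Z\to\nu\nu}=0.20$, the right-hand side of Eq. (11) is $143\,w$, which we round down to $140\,w$.

A graviton has left ATLAS once it has travelled 12.5 m in the transverse plane. For $p_T\ge600$ GeV, Eq. (12) shows that this happens with probability at least $e^{-z}$, where

$$z=4.2\times10^{-7}\,(m_G/\mathrm{GeV})^8\,w.\tag{15}$$

The ATLAS data thus exclude all points with

$$140\,w\,e^{-z}>1.\tag{16}$$

The recent CMS interval, $h_3^\gamma\in(-3.4,3.5)\times10^{-4}$ [23], has nearly the same reach. We use ATLAS because its single high-$E_T$ region makes the lifetime factor simple to bound.

### 3.3 Multiphoton events at LEP

Gravitons that decay inside the detector contribute to the inclusive OPAL sample, whether or not their two photons are resolved. The main requirements of Ref. [21] are:

- the two most energetic photons have $|\cos\theta|<0.93$;
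- the energy sum exceeds $0.6\sqrt s$;
- the missing transverse momentum is below $0.1\sqrt s$;
- the missing longitudinal momentum is below the energies of the two leading photons.

We count only events whose recoil photon has $|c|<0.82$. For $m_G\le20$ GeV the graviton Lorentz factor exceeds 4.57. The harder decay photon then lies within $\arcsin(1/4.57)=12.6^\circ$ of the graviton direction, and so has $|\cos\theta|<0.93$. These two photons are the most energetic ones and carry more than $0.74\sqrt s$. The third photon is lost only if its energy is below 1 GeV or $|\cos\theta|>0.97$, and it then carries $p_T<0.07\sqrt s$. All four requirements are met.

By Eq. (9), the cross section for these events is at least $0.72\times\alpha s^2/36\Lambda_3^6$. The factor 0.72 combines the angular acceptance, 0.753, with $(1-y)^3>0.96$. We allow a further 30% loss for initial-state radiation and photon conversions, which leaves an overall efficiency of 0.5. This allowance is an assumption, chosen to be generous: OPAL reports an efficiency of 97.8% in the barrel. The limit on $g$ scales as the inverse square root of the efficiency.

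The energies and luminosities in Table 1 of Ref. [21] give $\sum_i\mathcal L_is_i^2=1.01\times10^{12}\ \mathrm{pb}^{-1}\,\mathrm{GeV}^4$. With $\alpha=1/137$, the selected signal is at least $0.040\,wP$ events. Here $P$ is the probability to decay within 2 m, in front of the calorimeter. For $p\le104.5$ GeV, Eq. (12) gives $P\ge1-e^{-0.9z}$.

OPAL observes a slight deficit. We assign a 2% systematic uncertainty to the expected yield, twice the theoretical uncertainty quoted in Ref. [21]. The signal is then below $1.96\sqrt{5261+105^2}=250$ events, and the OPAL data exclude

$$w\,(1-e^{-0.9z})>6250.\tag{17}$$

## 4. Results and discussion

**Universal couplings.** Equations (8) and (13) give, for $m_G\le20$ GeV and any lifetime,

$$\boxed{g_{G\gamma}\sqrt{\mathcal B_{\gamma\gamma}}<0.0185\ \mathrm{TeV}^{-1}.}\tag{18}$$

This corresponds to $g_{G\gamma}<0.028\ \mathrm{TeV}^{-1}$ below the dimuon threshold, and $g_{G\gamma}<0.08\ \mathrm{TeV}^{-1}$ throughout. The second number inherits the uncertainty of the partonic hadronic width, which is sizeable between about 0.3 and 2 GeV. Equation (18) is free of this uncertainty, and it bounds the same combination as the diphoton searches.

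**Photophilic couplings.** First let $w\ge6400$. If $z\le13$, the left-hand side of Eq. (16) exceeds 2. If $z>13$, Eq. (17) holds. All such points are excluded, so

$$\boxed{g_{G\gamma}<8\times10^{-5}\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}\qquad(m_G\le20\ \mathrm{GeV}).}\tag{19}$$

This is $\Lambda_3>0.23$ TeV. Above 3 GeV it follows from OPAL alone.

Next let $1/123\le w\le6400$. The function $\ln(140w)-z$ is concave in $w$. For $m_G\le2.9$ GeV it is positive at both ends of this interval; at the upper end it is at least $13.70-13.45$. Equation (16) therefore excludes the whole interval, and

$$\boxed{g_{G\gamma}<9\times10^{-8}\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}\qquad(m_G\le2.9\ \mathrm{GeV}).}\tag{20}$$

This is $\Lambda_3>2.2$ TeV. Between 2.9 and 10 GeV, Eq. (16) excludes a separate band below the limit (19). Table 2 collects representative values.

**Table 2.** Limits on $g_{G\gamma}$ in TeV$^{-1}$ at 95% CL.

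| $m_G$ (GeV) | Universal, upper limit | Photophilic, upper limit | Photophilic, additional excluded band |
|---|---|---|---|
| 0.1 | 0.028 | $9\times10^{-10}$ | – |
| 1 | 0.08 | $9\times10^{-8}$ | – |
| 2.9 | 0.08 | $7.6\times10^{-7}$ | – |
| 5 | 0.08 | $2.0\times10^{-3}$ | $2.2\times10^{-6}$ to $1.8\times10^{-4}$ |
| 8 | 0.08 | $5.2\times10^{-3}$ | $5.6\times10^{-6}$ to $5.0\times10^{-5}$ |
| 10 | 0.08 | $8.0\times10^{-3}$ | $1.1\times10^{-5}$ to $2.0\times10^{-5}$ |
| 20 | 0.08 | $3.2\times10^{-2}$ | – |

**Comparison with other limits.** In the universal scenario, our limits improve on the $e^+e^-$ value of about $1\ \mathrm{TeV}^{-1}$ in Ref. [1] by factors of about 12 to 35.

Equation (18) also goes beyond recasts of the newest ALP bounds by the method of Refs. [1,2]. The QED analogue of Eq. (3) gives $\sigma(e^+e^-\to G\gamma)=\alpha g^2/6$ for $m_G^2\ll s$, compared with $\alpha g_{a\gamma}^2/24$ for an ALP. (Ref. [1] gives the coefficient $1/6$ in its text but $1/24$ in its displayed graviton formula. We use $1/6$, which favours the diphoton searches.) Photon fusion gives the same ratio of 4.

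Up to acceptance differences, matching Eq. (18) would therefore require an ALP limit of $g_{a\gamma}<0.037\ \mathrm{TeV}^{-1}$. The 2026 Belle II search reaches about $0.1\ \mathrm{TeV}^{-1}$ at best [3], and the merged-photon LHC bound is a few times $0.1\ \mathrm{TeV}^{-1}$ [4]. Our limit is stronger than the better of these by a factor of about 3 in coupling, or 7 in rate. At masses of several GeV, the mass terms of Eq. (3) raise the Belle II graviton rate, and a dedicated recast could narrow this margin. Above 10 GeV, where inclusive resonance searches become sensitive [5,6], we do not claim the best limit.

In the photophilic scenario, Ref. [1] gives no limit below 5 GeV, and its PbPb limits are a few times $10^{-2}\ \mathrm{TeV}^{-1}$ at best. Equation (19) improves on them by more than an order of magnitude at 5 GeV, and becomes comparable near 20 GeV. Converting the new Belle II bound with Eq. (9) would give

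$$g\lesssim\sqrt{3/2}\;g_{a\gamma}\,m_G^2/s\approx10^{-3}\,(m_G/\mathrm{GeV})^2\ \mathrm{TeV}^{-1}.$$

Equation (20) is four orders of magnitude stronger. Beam dumps [7] probe complementary bands of lifetimes at sub-GeV masses. We do not compare with astrophysical or cosmological bounds.

**Validity of the effective theory.** Like those of Refs. [1,2], our limits are tree-level statements about Eq. (1). They use higher energies, however, so the assumption of a pointlike vertex needs examination.

In the photophilic scenario, $\gamma\gamma\to GG$ saturates perturbative unitarity at $\sqrt s=2.6\,\Lambda_3$ (Appendix C). At the limit (20) this is 5.8 TeV, where the $q\bar q$ luminosity of the LHC is negligible. At the limit (19) it is 0.6 TeV, about three times the LEP energy. Both limits thus lie in the perturbative regime.

For intermediate values, $0.23\lesssim\Lambda_3\lesssim1$ TeV, some of the events counted in Eq. (16) lie above the unitarity scale. As a check, we compare Eq. (9) with the SM rate at $s\gg m_Z^2$,

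$$\frac{d\sigma}{dc}(q\bar q\to Z\gamma)=\frac{2\pi\alpha^2Q^2\zeta_q}{3s}\,\frac{1+c^2}{\sin^2\theta},\qquad\zeta_q=\frac{g_L^2+g_R^2}{2\sin^2\theta_W\cos^2\theta_W}\le0.52.$$

Using $s\ge4p_T^2$, the ratio of the graviton signal to the $Z(\nu\bar\nu)\gamma$ background is at least $130\,(p_T/\Lambda_3)^6$. Events with $p_T\approx\Lambda_3$ and $|c|<0.6$ lie below the unitarity scale. For $m_G\lesssim2$ GeV, they alone would exceed the SM rate in that region by more than a factor of ten, after including the escape probability.

The photon-only coupling is not invariant under the electroweak group. Equal couplings to the $SU(2)$ and hypercharge fields restore invariance without generating a $GZ\gamma$ vertex, and leave our results unchanged.

In the universal scenario, single-graviton amplitudes are of order $g\sqrt s$ and remain small. ATLAS finds that suppressing events above $\sqrt s=3$ TeV has a negligible effect on the ALP signal [19]. Amplitudes with several gravitons, by contrast, become strong near $\Lambda_3$, which is about 7–110 GeV at our limit for $m_G=0.1$–10 GeV. Positivity also requires further states not far above $m_G$ [24].

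Equation (18) therefore applies to completions that keep the single-graviton vertex pointlike up to a few TeV. An example is a Kaluza–Klein tower with the SM on a brane and a sufficiently high cutoff, where the other modes only add to the signal. If the vertex softens at lower energies, the limit does not apply, and the low-energy bounds of Refs. [1,2] remain the relevant ones.

## 5. Conclusions

We have related the production of a light massive graviton at large transverse momentum to two signals already bounded at the LHC: a gluon-coupled ALP and an anomalous $Z\gamma\gamma$ vertex. For universal couplings, monojet data give $g_{G\gamma}<0.03$–$0.08\ \mathrm{TeV}^{-1}$ for $m_G\le20$ GeV, about an order of magnitude below the published limits in the GeV range. For photon-only couplings, LHC and LEP data give $g_{G\gamma}<m_G^2/(2.2\ \mathrm{TeV})^3$ up to 2.9 GeV, and $g_{G\gamma}<m_G^2/(0.23\ \mathrm{TeV})^3$ up to 20 GeV. To our knowledge these are the strongest collider limits between 100 MeV and 10 GeV in both scenarios. Above 2.9 GeV, a window of photophilic couplings remains open below the LEP limit, which a search for a hard photon recoiling against a collimated photon pair could test.

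## Appendix A: Graviton-plus-jet cross sections

With $x=t/s$, Ref. [15] gives $d\sigma/dt=(\alpha_sg^2/s)\{F_1/36,\ F_2/96,\ 3F_3/16\}$ for the three channels. The function $F_2$ follows from $F_1$ by crossing, and

$$x(y-1-x)F_1=-4x(1+x)(1+2x+2x^2)+y(1+6x+18x^2+16x^3)-6y^2x(1+2x)+y^3(1+4x),$$

$$x(y-1-x)F_3=1+2x+3x^2+2x^3+x^4-2y(1+x^3)+3y^2(1+x^2)-2y^3(1+x)+y^4.$$

Set $v=u/s=y-1-x$. Expanding shows that the two right-hand sides equal

$$(x^2+v^2+2y)(4xv+y)\qquad\text{and}\qquad\tfrac12\left(1+x^4+v^4+y^4-12xvy\right),$$

respectively. This gives Eqs. (3) and (5), and crossing $s\leftrightarrow t$ gives Eq. (4).

At fixed $s$ and $\theta$, each of $t$, $u$ and $dt/dc$ equals $(1-y)$ times its massless value. The last factors in Eqs. (3) and (4) lie between $1$ and $1+m_G^2/4p_T^2$, because $p_T^2=tu/s$. Using also $|t|\le s$ and $tu\le s^2/4$, we find

$$\rho_{q\bar q}\ge(1-y)^3,\qquad\rho_{qg}\ge(1-y)^2-2y,\qquad\rho_{gg}\ge(1-y)^3-3y.$$

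Each bound is at least $1-6y$, which proves Eq. (7).

## Appendix B: Helicity amplitudes for $\gamma^*\to X\gamma$

Let $X$ have mass $M$, and let $A_T$ and $A_L$ be the amplitudes for a transverse and a longitudinal virtual photon, at fixed real-photon helicity. Contracting with the fermion current gives

$$\frac{d\sigma}{dc}=\frac{\alpha Q^2}{16N_cs^2}\left(1-\frac{M^2}s\right)\left[(1+c^2)\sum|A_T|^2+2\sin^2\theta\,|A_L|^2\right],\tag{21}$$

where the sum runs over the helicities of $X$ allowed for that photon helicity. For an ALP, $|A_T|=g_{a\gamma}(s-M^2)/2$ and $A_L=0$, which returns the standard result $\alpha g_{a\gamma}^2/24$ for $e^+e^-$ collisions.

In the rest frame of $X$, the real photon has energy $\omega=(s-M^2)/2M$ and momentum $\omega\hat z$. The virtual photon has the same momentum and energy $M+\omega$. Up to phases, their fields are:

- real photon: $\mathbf E=\omega\,\mathbf e_\sigma$ and $\mathbf B=\omega\,\hat z\times\mathbf e_\sigma$;
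- transverse virtual photon: $\mathbf E'=(M+\omega)\,\mathbf e_\lambda$ and $\mathbf B'=\omega\,\hat z\times\mathbf e_\lambda$;
- longitudinal virtual photon: $\mathbf E'=\sqrt s\,\hat z$ and $\mathbf B'=0$.

The graviton polarization tensor is spatial and traceless in this frame, so Eq. (1) gives the amplitude $2g\,\epsilon^*_{ij}(E_iE'_j+B_iB'_j)$. Since $\hat z\times\mathbf e_\pm=\mp i\,\mathbf e_\pm$, the transverse case involves the tensor $\omega(M+\omega-\lambda\sigma\omega)\,\mathbf e_\sigma\mathbf e_\lambda$.

The projections onto graviton helicity $2$, $1$ and $0$ carry the Clebsch–Gordan coefficients $1$, $1/\sqrt2$ and $1/\sqrt6$. Therefore

$$|A_2|=g(s-m_G^2),\qquad|A_1|=\frac{|A_2|}{\sqrt{2y}},\qquad|A_0|=\frac{|A_2|}{\sqrt6\,y}.$$

Here $A_0$ and $A_2$ are of type $A_T$, and $A_1$ is of type $A_L$. Inserting them in Eq. (21) gives Eq. (9).

For the $h_3^\gamma$ vertex, the contraction with $\epsilon^{\mu\alpha\beta\rho}k_\rho$ has magnitude $\omega$ for a transverse $\gamma^*$ and a longitudinal Z. It has magnitude $\omega m_Z/\sqrt s$ for a longitudinal $\gamma^*$ and a transverse Z. Thus $|A_T|=e|h|\,s(s-m_Z^2)/2m_Z^3$ and $|A_L|=\sqrt r\,|A_T|$, which gives Eq. (10).

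## Appendix C: Unitarity scale in the photophilic scenario

At high energy the helicity-0 polarization tensor tends to $\sqrt{2/3}\;p^\mu p^\nu/m_G^2$. Photon exchange in the $t$ and $u$ channels then gives, up to a phase,

$$\mathcal M(\gamma_1\gamma_2\to G_0G_0)=\frac2{3\Lambda_3^6}\left[t\,(p_1F_1)\cdot(p_2F_2)+u\,(p_2F_1)\cdot(p_1F_2)\right].$$

Here $p_{1,2}$ are the graviton momenta, and $(pF_i)_\rho=(p\cdot k_i)\,\varepsilon_{i\rho}-(p\cdot\varepsilon_i)\,k_{i\rho}$.

For equal photon helicities the two products are $st/4$ and $su/4$, so $\mathcal M=s^3(1+c^2)/12\Lambda_3^6$. Including the identical-particle factors, the $J=0$ partial wave is $s^3/288\pi\Lambda_3^6$. The symmetric combination of the $++$ and $--$ initial states multiplies it by $\sqrt2$. Requiring the result to be below $1/2$ gives $s^3<320\,\Lambda_3^6$, that is, $\sqrt s<2.6\,\Lambda_3$.
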